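\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Sharp uniqueness conditions for rate-independent systems]{Sharp uniqueness conditions for finite dimensional uniformly convex rate-independent systems, and an application to the vanishing inertia limit}
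\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how smooth a uniformly convex energy must be for a finite dimensional rate-independent system to have at most one solution. Uniqueness holds for every dissipation potential if the Hessian of the energy has an Osgood modulus of continuity. For every other modulus it fails as soon as the elastic domain has a conical point, as in the Drucker--Prager and Tresca models. Already in the plane it can fail for an energy of class $C^{2,\alpha}$ for all $\alpha<1$. Polyhedral and smooth elastic domains require less regularity. As an application, we exhibit uniformly convex systems whose dynamic evolutions are unique but have no limit as inertia vanishes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and motivation}

A rate-independent system is a differential inclusion
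\begin{equation}\label{eq:intro_stat}
\partial_v\RR(t,\dot x(t))+D_x\EE(t,x(t))\ni0,
\end{equation}
in which the dissipation potential $\RR$ is convex and positively one-homogeneous in the velocity \cite{MRou}. The most regular case is that of a uniformly convex energy $\EE$, where solutions exist and do not jump. Whether they are determined by their initial position is a basic question, which has been answered only in part.

There are two groups of positive results. The first rests on additional structure: a quadratic energy, for which \eqref{eq:intro_stat} is a sweeping process \cite{Mor,HM}, or convex sets of stable states \cite{MT}. The second rests on smoothness. Mielke and Theil \cite{MT} proved uniqueness for uniformly convex energies of class $C^3$, and a Lipschitz continuous Hessian is in fact enough \cite{BKS,MRos}. This is much more than existence requires. Mielke \cite{Mie} points out that uniqueness is not known under weaker regularity, Gidoni and Riva \cite[Section~5]{GR} record the question as open in finite dimension, and recent extensions such as \cite{Betz} also assume a smooth energy.

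The question matters for the justification of \eqref{eq:intro_stat} as a model. In \cite{GR} the inclusion is derived as the limit, for $\eps\to0^+$, of Newton's law under slow loading,
\begin{equation}\label{eq:intro_dyn}
\eps^2\M\ddot x^\eps(t)+\eps\V\dot x^\eps(t)+\partial_v\RR(t,\dot x^\eps(t))+D_x\EE(t,x^\eps(t))\ni0;
\end{equation}
see \cite{RSS1,RSS2} for nonconvex and infinite dimensional versions. Unless uniqueness is known for \eqref{eq:intro_stat}, convergence is obtained only along subsequences. Since \eqref{eq:intro_dyn} is well posed whenever $D_x\EE$ is Lipschitz continuous, one may hope that inertia selects a single quasistatic evolution in any case.

In this paper we settle both questions. Let $\omega$ be a modulus of continuity of the Hessian of $\EE$. We prove that uniqueness holds for all systems with this modulus if and only if
\begin{equation}\label{eq:osgood}
\int_0^1\frac{\d r}{\omega(r)}=+\infty .
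\end{equation}
Sufficiency is a refinement of the argument of \cite{MT}, and our main contribution is necessity. It does not require a specially designed dissipation: any autonomous $\RR$ whose elastic domain looks like a circular cone near one point will do. We then show that, when \eqref{eq:osgood} fails, the solutions of \eqref{eq:intro_dyn} need not converge, even if they all start at rest from the same point. Finally, we show that the threshold depends on the shape of the elastic domain. A continuous Hessian suffices for polyhedra, while a Lipschitz gradient suffices for smooth domains but not for a square.

The closest counterexamples known to us concern different problems. Brokate, Krej\v{c}\'{\i} and Schnabel \cite{BKS} showed that their Lipschitz condition is essentially optimal for quasivariational inequalities, where the constraint depends on the unknown. Mandelbaum (see \cite{Bass}) and Bernard and El Kharroubi \cite{BeK} constructed multiple solutions of the Skorokhod problem with oblique reflection, which does not derive from an energy. We borrow from Mandelbaum's example the idea of concatenating expanding cycles that accumulate at the initial time.

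\subsubsection*{The mechanism}
For a quadratic energy, the distance between two solutions in the energy norm cannot increase. Suppose instead that the Hessian changes by $\beta$ in a region of size $\rho$. When two nearby solutions slide into this region, the energy of their difference changes by a factor $1+O(\beta)$, which depends on the direction of the difference. If they slide out the way they came, the change is undone. However, by leading the two forces around the vertex of the cone, the load can rotate the difference at almost no loss. Entry and exit can then both produce a gain, as in parametric resonance. A load of variation comparable to $\rho$ thus amplifies the difference by a factor $1+c\,\omega(\rho)$. Infinite amplification with finite variation is possible when \eqref{eq:osgood} fails.

\subsubsection*{Summary}
Section~\ref{sec:setting} contains the assumptions and the statements. The uniqueness results are proved in Section~\ref{sec:unique}. The counterexamples are constructed in Section~\ref{sec:cone} for conical domains and in Section~\ref{sec:plane} for planar ones. Section~\ref{sec:limit} deals with the vanishing inertia limit, and Section~\ref{sec:models} with some mechanical models.

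\section{Setting of the problem and main results}\label{sec:setting}

We work in the Euclidean space $\R^n$, on a time interval $[0,T]$. The letter $c$ denotes positive constants that may change from line to line, and $\NN_\CC(\sigma)$ is the outer normal cone to a convex set $\CC$ at $\sigma$. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\colon[0,+\infty)\to[0,+\infty)$ which vanishes only at $0$. In particular $\omega(r)/r$ is nonincreasing. A modulus is \emph{Osgood} if it satisfies \eqref{eq:osgood}.

\subsection*{The elastic energy}
We consider energies $\EE(t,x)=U(\ell(t),x)$, where $\ell\in AC([0,T];\R^m)$ and $U$ is differentiable in $x$. The following conditions on $\Phi:=D_xU$ are of increasing strength.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} $\Phi$ is locally Lipschitz continuous, and there is $\mu>0$ such that
\[
\scal{\Phi(\lambda,x)-\Phi(\lambda,y)}{x-y}\ge\mu|x-y|^2\qquad\text{for all }\lambda,x,y.
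\]
\item\label{E2} \ref{E1} holds and $\Phi$ is of class $C^1$.
\item\label{E3} \ref{E2} holds and, on each bounded set, the full differential of $\Phi$ satisfies
\[
|D\Phi(\lambda,x)-D\Phi(\lambda,y)|\le c\,\omega(|x-y|).
\]
\end{enumerate}
All our counterexamples have the classical form
\begin{equation}\label{eq:classical}
\EE(t,x)=W(x)-\scal{\ell(t)}{x},
\end{equation}
where $\ell$ is called the \emph{load}. We write $W\in\WW_\omega$ if $W\in C^2(\R^n)$ and, for some $\mu,c>0$,
\[
\mu I\le D^2W\le\mu^{-1}I,\qquad |D^2W(x)-D^2W(y)|\le c\,\omega(|x-y|)\quad\text{for all }x,y.
\]
In this case \eqref{eq:classical} satisfies \ref{E3}.

\subsection*{The dissipation potential}
For every $t$, the function $\RR(t,\cdot)\colon\R^n\to[0,+\infty]$ is convex, lower semicontinuous, positively one-homogeneous and zero at the origin. It is therefore the support function of the \emph{elastic domain} $\CC(t):=\partial_v\RR(t,0)$. We single out three geometries.
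\begin{enumerate}[label=\textup{(R\arabic*)}]
\item\label{R1} \emph{Smooth domain}: $\CC$ is independent of time and is the closure of an open set with locally $C^{1,1}$ boundary.
\item\label{R2} \emph{Polyhedral domain}: $\CC(t)=\{\sigma\mid\scal{\nu_i}{\sigma}\le c_i(t),\ i=1,\dots,N\}$, where the unit vectors $\nu_i$ are independent of time.
\item\label{R3} \emph{Conical point}: $n\ge3$, $\CC$ is independent of time, and near some point $\sigma_*$ it coincides with $\sigma_*+B(Q\times\R^{n-3})$. Here $B$ is an invertible matrix and $Q\subset\R^3$ is a solid circular cone with vertex at the origin.
\end{enumerate}
A simple instance of \ref{R3} is the norm $\RR(v)=\max\{\sqrt{v_1^2+v_2^2},|v_3|\}$ on $\R^3$.

\subsection*{The quasistatic problem}
\begin{defi}
A \emph{solution} of \eqref{eq:intro_stat} is a function $x\in AC([0,T];\R^n)$ whose \emph{force} $\sigma_x(t):=-D_x\EE(t,x(t))$ satisfies
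\begin{equation}\label{eq:quas}
\sigma_x(t)\in\CC(t),\qquad\dot x(t)\in\NN_{\CC(t)}(\sigma_x(t))\qquad\text{for a.e.~}t\in[0,T].
\end{equation}
We say that \emph{uniqueness holds} if any two solutions with the same initial position coincide.
\end{defi}
Condition \eqref{eq:quas} is equivalent to \eqref{eq:intro_stat}. Under the standing assumptions of \cite{GR}, with an energy uniformly convex on the whole space, these solutions are exactly the energetic ones \cite[Propositions~5.1 and~5.7]{GR}. Our results therefore apply to both notions.

\subsection*{The dynamic problem}
Let $\M$ be symmetric and positive-definite, and let $\V$ be positive-semidefinite. We consider
\begin{equation}\label{eq:dyn}
\eps^2\M\ddot x^\eps+\eps\V\dot x^\eps+\partial\RR(\dot x^\eps)+DW(x^\eps)\ni\ell,\qquad x^\eps(0)=x_0^\eps,\quad\dot x^\eps(0)=0.
\end{equation}
We shall use the following special case of \cite[Theorems~2.11 and~3.8]{GR}.

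\begin{thm}[Gidoni--Riva]\label{thm:GR}
Let $\RR$ be autonomous, finite, and positive outside the origin, and let $W$ be uniformly convex with Lipschitz gradient. For every absolutely continuous load, \eqref{eq:dyn} has a unique solution $x^\eps\in W^{2,\infty}(0,T;\R^n)$.

Assume moreover that $\ell\in C^1$, $x_0^\eps\to x_0$ and $\ell(0)-DW(x_0)\in\CC$. Then a subsequence of $x^\eps$ converges uniformly to a solution of \eqref{eq:intro_stat} starting from $x_0$. If there is only one such solution, the whole family converges.
\end{thm}

\subsection*{Main results}

\begin{thm}\label{thm:main}
Let $\omega$ be a modulus.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\omega$ is Osgood and \ref{E3} is satisfied, uniqueness holds for every $\RR$.
\item If $\omega$ is not Osgood and $\RR$ satisfies \ref{R3}, there are $W\in\WW_\omega$ and $\ell\in C^1([0,T];\R^n)$ such that \eqref{eq:intro_stat}, with energy \eqref{eq:classical}, has two solutions $x,y$ with
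\[
x(0)=y(0),\qquad x(t)\ne y(t)\quad\text{for all }t\in(0,T].
\]
If $\omega(r)=1/\log(1/r)$ near $0$, the load can be taken in $C^\infty([0,T];\R^n)$.
\end{enumerate}
\end{thm}

For instance, the modulus $r\log^a(1/r)$ guarantees uniqueness if and only if $a\le1$. The next result describes the role of the elastic domain.

\begin{thm}\label{thm:geometry}
Uniqueness holds in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \ref{R1} and \ref{E1} are satisfied;
\item \ref{R2} and \ref{E2} are satisfied.
\end{enumerate}
For $n=2$ it fails, with an energy \eqref{eq:classical} and a $C^1$ load, in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)},resume]
\item for $\RR(v)=|v_1|+|v_2|$ and some uniformly convex $W$ with Lipschitz gradient;
\item for some norm $\RR$ and some uniformly convex $W$ of class $C^{2,\alpha}$ for every $\alpha<1$.
\end{enumerate}
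\end{thm}

Finally, inertia does not provide a selection principle.

\begin{thm}\label{thm:inertia}
Let $n=3$, let $\RR$ be finite, positive outside the origin and satisfy \ref{R3}, and let $\omega$ be a modulus which is not Osgood. Fix $\M$ and $\V$. Then there are $W\in\WW_\omega$, a load $\ell$, initial positions $x_0^\eps\to x_0$ and a sequence $\eps_k\to0$ such that $x^{\eps_{2k}}$ and $x^{\eps_{2k+1}}$ converge uniformly to two different solutions of \eqref{eq:intro_stat}. One can achieve either of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ell$ is the load of Theorem~\ref{thm:main}\textup{(b)}, so that it is of class $C^1$ on $[0,T]$;
\item $x_0^\eps=x_0$ for every $\eps$, and $\ell$ is absolutely continuous on $[0,T]$ and of class $C^1$ on $(0,T]$.
\end{enumerate}
\end{thm}

By (a), the passage to a subsequence cannot be removed from Theorem~\ref{thm:GR}. By (b), the vanishing inertia limit may fail to exist even for fixed initial data.

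\section{Uniqueness for the quasistatic problem}\label{sec:unique}

Given two solutions $x,y$, we set throughout the paper
\[
d:=x-y,\qquad p:=\sigma_y-\sigma_x=D_x\EE(t,x)-D_x\EE(t,y).
\]
By \eqref{eq:quas} and \ref{E1},
\begin{equation}\label{eq:monotone}
\scal{p}{\dot x}\le0\le\scal{p}{\dot y}\quad\text{a.e.},\qquad\mu|d|^2\le\scal pd,\qquad|p|\le c|d|.
\end{equation}
The functional in the next lemma is the one used by Mielke and Theil \cite{MT}.

\begin{lemma}\label{lem:G}
Assume \ref{E3}, for an arbitrary modulus $\omega$. Then $G:=\scal pd$ satisfies
\[
\dot G\le2\scal{p}{\dot x-\dot y}+c\,\omega(|d|)\,|d|\,\big(|\dot\ell|+|\dot x|+|\dot y|\big)\qquad\text{a.e.~in }[0,T].
\]
\end{lemma}
\begin{proof}
Let $A:=D_x\Phi(\ell,x)$. By \ref{E3} and the chain rule,
\[
|p-Ad|\le c\,\omega(|d|)|d|,\qquad|\dot p-A\dot d|\le c\,\omega(|d|)\big(|\dot\ell|+|\dot y|\big).
\]
Since $A$ is symmetric, $\dot G=2\scal p{\dot d}+\scal{Ad-p}{\dot d}+\scal{\dot p-A\dot d}{d}$, and the claim follows.
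\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
By \eqref{eq:monotone} and Lemma~\ref{lem:G}, the function $\varrho:=\sqrt G$ satisfies $\dot\varrho\le\varphi\,\omega(\varrho)$ a.e.~in $\{\varrho>0\}$, for some $\varphi\in L^1(0,T)$. Suppose that $\varrho(0)=0<\varrho(t_1)$. Integrating from the last zero of $\varrho$ before $t_1$ gives $\int_0^{\varrho(t_1)}\d r/\omega(r)\le\|\varphi\|_{L^1}$, against \eqref{eq:osgood}.
\end{proof}

In the next two proofs it is enough to show that, if $d(t_0)=0$, then $d=0$ on some interval $[t_0,t_1]$. We write $\|\cdot\|$ for the uniform norm on that interval, and $\varsigma$ for a positive number which can be made arbitrarily small by taking $t_1$ close to $t_0$. Both proofs adapt the Lipschitz estimates known for the play operator and the Skorokhod map. For smooth sets compare \cite{BKS}. For polyhedra the Lyapunov function is in the spirit of \cite{DI,KV}.

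\begin{proof}[Proof of Theorem~\ref{thm:geometry}\textup{(a)}]
If $\sigma_x(t_0)$ is interior to $\CC$, both solutions are constant near $t_0$. Otherwise, extend the outer unit normal to a Lipschitz field $\nu$ near $\sigma_x(t_0)$, and write $\nu_x=\nu(\sigma_x)$, $\nu_y=\nu(\sigma_y)$. Then $\dot x=|\dot x|\nu_x$ and $\dot y=|\dot y|\nu_y$. With $m(t):=\int_{t_0}^t(|\dot x|-|\dot y|)$, an integration by parts gives
\[
d(t)-m(t)\nu_x(t)=-\int_{t_0}^tm\,\dot\nu_x+\int_{t_0}^t|\dot y|\,(\nu_x-\nu_y).
\]
The right-hand side is bounded by $\varsigma(\|m\|+\|d\|)$. Hence, for $t_1$ close to $t_0$,
\[
\|d\|\le2\|m\|,\qquad\|d-m\nu_x\|\le3\varsigma\|m\|,
\]
and the same holds with $\nu_y$ in place of $\nu_x$.

Suppose that $\|m\|>0$. Exchanging $x$ and $y$ if necessary, let $t$ be the first time at which $m(t)=\|m\|$. Then $\sigma_x(t)\in\partial\CC$, since otherwise $m$ would be nonincreasing near $t$. So at time $t$ we have $\scal p{\nu_x}\le0$, and
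\[
\mu|d|^2\le\scal{p}{d-m\nu_x}\le c\,\varsigma\,|d|\,\|m\|.
\]
For small $\varsigma$ this contradicts $|d(t)|\ge(1-3\varsigma)\|m\|$. Thus $m=0$ and $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}\textup{(b)}]
After a linear change of variables, which preserves \ref{R2}, we may assume that $D_x^2\EE(t_0,x(t_0))=I$. Then $|p-d|\le\delta:=\varsigma\|d\|$ on $[t_0,t_1]$. Suppose that $\delta>0$. Writing $\dot x$ and $\dot y$ as nonnegative combinations of the active normals, we get a.e.
\begin{equation}\label{eq:signs}
\dot d=\sum_i\lambda_i\nu_i,\qquad\lambda_i\scal{\nu_i}{p}\le0\quad\text{for every }i.
\end{equation}
Let $F$ range over the subspaces spanned by subsets of $\{\nu_1,\dots,\nu_N\}$, including $\{0\}$, and let $P_F$ be the orthogonal projection onto $F^\perp$. Set
\begin{gather*}
\theta:=\min\{|P_F\nu_i|\mid\nu_i\notin F\},\qquad M_0:=0,\qquad M_{k+1}:=M_k+\theta^{-2}\big(\sqrt{M_k}+2\big)^2,\\
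V(t):=\max_F\big(|P_Fd(t)|^2+M_{\dim F}\,\delta^2\big).
\end{gather*}
At a.e.~time $\dot V=2\scal{P_Fd}{\dot d}$, where $F$ attains the maximum. Let $k=\dim F$. Comparing $F$ with $\{0\}$ gives $|d-P_Fd|\le\sqrt{M_k}\,\delta$, hence $|p-P_Fd|\le(\sqrt{M_k}+1)\delta$. If $\nu_i\notin F$, comparing $F$ with $F+\R\nu_i$ gives
\[
\scal{P_Fd}{\nu_i}^2\ge|P_F\nu_i|^2(M_{k+1}-M_k)\delta^2\ge\big(\sqrt{M_k}+2\big)^2\delta^2.
\]
Thus $\scal{p}{\nu_i}$ is nonzero and has the sign of $\scal{P_Fd}{\nu_i}$. If $\nu_i\in F$, then $\scal{P_Fd}{\nu_i}=0$. By \eqref{eq:signs} we conclude that $\dot V\le0$. Therefore $\|d\|^2\le V(t_0)\le M_n\varsigma^2\|d\|^2$, which is impossible for small $\varsigma$.
\end{proof}

\section{Two solutions at a conical point}\label{sec:cone}

In this section we prove Theorem~\ref{thm:main}(b). We construct the two solutions and their forces first, and read off the load afterwards.

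Given $W$ and a constant elastic domain $\CC$, a \emph{configuration} is a quadruple $(x,y,\sigma_x,\sigma_y)$ such that
\[
\sigma_x,\sigma_y\in\CC,\qquad p:=\sigma_y-\sigma_x=DW(x)-DW(y).
\]
A \emph{move} is a smooth curve of configurations, parametrized on $[0,1]$, with $\dot x\in\NN_\CC(\sigma_x)$ and $\dot y\in\NN_\CC(\sigma_y)$. Along a move, $x$ and $y$ are solutions for the common load
\[
\ell:=\sigma_x+DW(x)=\sigma_y+DW(y).
\]
The \emph{size} of the move is $\max|\dot\ell|$. The simplest move is a \emph{translation}: $x$ and $y$ stay fixed, while both forces are shifted along a segment by the same vector. By convexity, it is admissible whenever the final forces belong to $\CC$. The second move makes both points slide.

\begin{lemma}[\textbf{Sliding}]\label{lem:slide}
Let $W$ be smooth, with $\frac12I\le D^2W\le2I$. Let $\nu,\gamma$ be orthonormal vectors spanning a plane $\Pi$, and assume that $DW(x)-DW(y)\in\Pi$ whenever $x-y\in\Pi$. Consider a configuration with
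\[
d\in\Pi,\qquad p=r\gamma,\quad r>0,\qquad\nu\in\NN_\CC(\sigma_x),\qquad\sigma_x+4r\gamma\in\CC.
\]
Then there is a move in which $\sigma_x$ is constant and $x$ advances along $\nu$ by any prescribed length. During the move $y$ advances along $\nu$, the quantity $\scal d\gamma$ is constant, and $p=r'\gamma$ with $0<r'\le4r$.
\end{lemma}
\begin{proof}
Replace $(x,y)$ by $(x+\theta\nu,\,y+g(\theta)\nu)$, where $g$ is defined by
\[
\scal{\nu}{DW(x+\theta\nu)-DW(y+g(\theta)\nu)}=0.
\]
By uniform convexity $g$ is well defined and smooth, with $g(0)=0$ and $g'>0$. The vector $p$ lies in $\Pi$ and is orthogonal to $\nu$, so $p=r'\gamma$ for some $r'$. Moreover $p=\bar Ad$, where $\bar A$ is the mean of $D^2W$ between the two points. Hence the constant $\scal d\gamma$ equals $r'\scal{\bar A^{-1}\gamma}{\gamma}$. The last factor lies in $[\frac12,2]$, so $0<r'\le4r$. It follows that $\sigma_y=\sigma_x+r'\gamma\in\CC$, and $\nu$ is normal to $\CC$ also at $\sigma_y$.
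\end{proof}

We now specify the geometry. The substitutions $\sigma=\sigma_*+B\tilde\sigma$, $x=B^{-T}\tilde x$, $\ell=\sigma_*+B\tilde\ell$ preserve \eqref{eq:quas}, \eqref{eq:classical} and the class $\WW_\omega$. All circular cones are linearly equivalent. If $n>3$, we add to $W$ half the squared norm of the remaining coordinates and keep these at zero. We may thus assume that $n=3$ and that, near the origin, $\CC$ coincides with
\[
Q:=\{\sigma\in\R^3\mid3|\sigma'|+4\sigma_3\le0\},\qquad\sigma':=(\sigma_1,\sigma_2).
\]
All the forces we construct will be as close to the origin as we wish, so we argue as if $\CC=Q$. We use the orthonormal frame
\[
\gamma=\tfrac15(4\cos\phi,4\sin\phi,-3),\qquad\tau=(-\sin\phi,\cos\phi,0),\qquad\nu=\tfrac15(3\cos\phi,3\sin\phi,4),
\]
which satisfies
\begin{equation}\label{eq:frame}
\partial_\phi\gamma=\tfrac45\tau,\qquad\partial_\phi\tau=-\tfrac45\gamma-\tfrac35\nu,\qquad\partial_\phi\nu=\tfrac35\tau.
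\end{equation}
The vector $\gamma(\phi)$ spans a generator of $Q$, along which the outer normal is $\nu(\phi)$. All velocities lie in the cone $K:=\NN_Q(0)=\{4|v'|\le3v_3\}$. In particular, third coordinates never decrease along a move.

For $\sigma=\xi\gamma-b\tau-h\nu$ one computes $16\sigma_3^2-9|\sigma'|^2=24\xi h+7h^2-9b^2$. Therefore
\begin{equation}\label{eq:inside}
\xi\gamma-b\tau-h\nu\in Q\qquad\text{whenever}\quad\xi,h\ge0\ \text{ and }\ b^2\le\xi h.
\end{equation}
The next lemma carries $p$ from one generator to the opposite one with a small loss.

\begin{lemma}[\textbf{Turning}]\label{lem:turn}
Let $W=\frac12|\cdot|^2$, $0<\eta\le\frac1{20}$, $\kappa:=\frac{1-4\eta}{1+4\eta}$ and $0<r\le\eta\rho$. Eight moves, each of size at most $c\rho$, lead from
\[
\sigma_x=\rho\gamma(\phi_0),\ \ p=r\gamma(\phi_0)\qquad\text{to}\qquad\sigma_x=\rho\gamma(\phi_0+\pi),\ \ p=\kappa^4r\gamma(\phi_0+\pi).
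\]
Each of $x,y$ travels a distance at most $4r$, and $p$ never vanishes.
\end{lemma}
\begin{proof}
Here $p=d$. Let $m:=r/(1+4\eta)$, and for $\theta\in[0,\pi]$ set $\phi:=\phi_0+\frac54\theta$ and
\[
a:=-m\big(\cos\theta+\eta(3+\cos2\theta)\big),\qquad b:=m\sin\theta\,(1+4\eta\cos\theta),\qquad h:=8m\eta\sin^2\theta.
\]
Keep $y$ fixed and define
\[
q:=a\gamma(\phi)+b\tau(\phi)+h\nu(\phi),\qquad x:=y-q,\qquad\sigma_x:=\rho\gamma(\phi),\qquad\sigma_y:=\sigma_x-q.
\]
For $\theta=0$ we have $q=-r\gamma(\phi_0)$, which gives the initial configuration. Since $\partial_\theta a=b$ and $\partial_\theta b+a=-\frac34h$, the components of $\partial_\theta q$ along $\gamma$ and $\tau$ vanish by \eqref{eq:frame}. We obtain
\[
\partial_\theta x=\big(\tfrac34b-\partial_\theta h\big)\nu(\phi)=\tfrac m4\sin\theta\,(3-52\eta\cos\theta)\,\nu(\phi)\in\NN_Q(\sigma_x).
\]
In particular $x$ travels the distance $\frac32m\le2r$. Moreover $|a|\le r\le\rho/2$, so that
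\[
b^2\le2\eta\rho m\sin^2\theta\le(\rho-a)h.
\]
By \eqref{eq:inside}, $\sigma_y=(\rho-a)\gamma-b\tau-h\nu$ lies in $Q$. We have thus defined a move, along which $q\ne0$.

For $\theta=\pi$ we have $q=\kappa r\gamma(\phi_1)$, with $\phi_1:=\phi_0+\frac54\pi$. A translation by $\kappa r\gamma(\phi_1)$ now gives
\[
\sigma_y=\rho\gamma(\phi_1),\qquad\sigma_x=(\rho+\kappa r)\gamma(\phi_1).
\]
This is the initial situation, with $x$ and $y$ exchanged and $(\phi_0,r)$ replaced by $(\phi_1,\kappa r)$. Performing these two moves four times restores the roles of $x$ and $y$ and increases the angle by $5\pi$.
\end{proof}

Let $\gamma_+,\nu_+$ and $\gamma_-,\nu_-$ correspond to $\phi=0$ and $\phi=\pi$, respectively. Each of the two pairs spans the plane $\Pi:=\{v_2=0\}$. We denote by $\hat x$ the orthogonal projection of $x$ onto $\Pi$. Fix a smooth function $\psi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,+\infty)$. For a symmetric matrix $A$ with $Ae_2=e_2$, and for $\rho>0$, set
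\begin{equation}\label{eq:bump}
w_{A,\rho}(x):=\tfrac12\,\psi(|\hat x|/\rho)\,\scal{(A-I)\hat x}{\hat x}.
\end{equation}
Then $|D^kw_{A,\rho}|\le c_k|A-I|\rho^{2-k}$ for every $k\ge0$, and $I+D^2w_{A,\rho}=A$ on $\{|\hat x|\le\rho/2\}$.

\begin{lemma}[\textbf{Amplifying cycle}]\label{lem:cycle}
For every sufficiently small $\beta>0$ there are a matrix $A$ as above, with $|A-I|\le c\beta$, and a number $\Gamma\in[e^\beta,e^{2\beta}]$ with the following property. Let $0<r\le\beta\rho/1000$ and $\bar x\in\R^3$, and set
\[
z:=\bar x+3\rho\nu_+,\qquad W:=\tfrac12|\cdot|^2+w_{A,\rho}(\cdot-z).
\]
Then a fixed number of moves, each of size at most $c\rho$, lead from
\[
x=\bar x,\ \ \sigma_x=\rho\gamma_+,\ \ p=r\gamma_+\qquad\text{to}\qquad\sigma_x=\rho\gamma_+,\ \ p=\Gamma r\gamma_+.
\]
Along these moves $x\ne y$. Both points start below and end above the slab $\{v\mid|v_3-z_3|\le\rho\}$, and their displacements do not depend on $\bar x$. The lengths of their paths and the moduli of their forces are at most $c\rho$.
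\end{lemma}
\begin{proof}
Define a linear map $L$ by
\[
L\gamma_+=e^{-\beta}\gamma_+,\qquad L\gamma_-=e^\beta\gamma_-,\qquad Le_2=e_2.
\]
Since $Q=\{u\gamma_++v\gamma_-+we_2\mid u,v\ge0,\ 25w^2\le64uv\}$, we have $LQ=Q$. Let $A:=(L^TL)^{-1}$. Then $Ae_2=e_2$, $|A-I|\le c\beta$ and
\begin{equation}\label{eq:Agamma}
\scal{A^{-1}\gamma_\pm}{\gamma_\pm}=e^{\mp2\beta}.
\end{equation}
We take $\beta$ so small that $\frac12I\le D^2W\le2I$, $|L|\le2$ and $e^{2\beta}\le2$. Let $\eta:=\beta/100$, and let $\kappa$ be as in Lemma~\ref{lem:turn}. Initially $d=p=r\gamma_+$, and both points are below the slab because $z_3=\bar x_3+\frac{12}5\rho$. The cycle has four stages.

\emph{Entry.} By Lemma~\ref{lem:slide} we slide along $\nu_+$ until $x=z$. Now $|d|\le8r$, so both points lie in the convex set $\{v\mid|\hat v-\hat z|\le\rho/2\}$, where $D^2W=A$. Hence $d=A^{-1}p$. Since $\scal d{\gamma_+}$ is still equal to $r$, \eqref{eq:Agamma} gives $p=e^{2\beta}r\gamma_+$.

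\emph{First turn.} In the variables $\tilde\sigma=L\sigma$, $\tilde x=L^{-T}x$ the elastic domain is again $Q$, and $\tilde p=\tilde d$. We have $\tilde\sigma_x=e^{-\beta}\rho\gamma_+$ and $\tilde p=e^\beta r\gamma_+$, and Lemma~\ref{lem:turn} applies because $2r\le\eta\rho/2$. It leads to $\tilde\sigma_x=e^{-\beta}\rho\gamma_-$ and $\tilde p=\kappa^4e^\beta r\gamma_-$. Each point moves by at most $16r$, so both stay in the set where $D^2W=A$. In the original variables, using \eqref{eq:Agamma} again,
\[
\sigma_x=e^{-2\beta}\rho\gamma_-,\qquad p=\kappa^4r\gamma_-,\qquad d=A^{-1}p\in\Pi,\qquad\scal d{\gamma_-}=\kappa^4e^{2\beta}r.
\]

\emph{Exit.} We slide along $\nu_-$ by the length $3\rho$. Both points are now above the slab, where $W=\frac12|\cdot|^2$. Hence $p=d=\kappa^4e^{2\beta}r\gamma_-$.

\emph{Second turn.} Lemma~\ref{lem:turn}, followed by a translation, leads to $\sigma_x=\rho\gamma_+$ and $p=\Gamma r\gamma_+$, with $\Gamma:=\kappa^8e^{2\beta}$. The points remain above the slab.

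Since $-9\eta\le\log\kappa\le0$, we have $e^\beta\le\Gamma\le e^{2\beta}$. The remaining assertions are clear from the construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
\emph{Step 1: the parameters.} We number the cycles backwards in time. Fix a small $\rho_1>0$ and define recursively
\[
\beta_j:=\omega(\rho_j),\qquad\rho_{j+1}:=\Gamma_j^{-1/3}\rho_j,\qquad r_j:=\rho_j^3,
\]
where $A_j$ and $\Gamma_j$ are given by Lemma~\ref{lem:cycle} for $\beta=\beta_j$. Since $\omega(\rho)\ge\omega(1)\rho$ for $\rho\le1$, we have $r_{j+1}\le\beta_j\rho_j/1000$ if $\rho_1$ is small. So the $j$-th cycle, with $\rho=\rho_j$, takes $p=r_{j+1}\gamma_+$ to $p=r_j\gamma_+$.

Furthermore $\rho_j-\rho_{j+1}\ge(1-e^{-\beta_j/3})\rho_j\ge\frac14\omega(\rho_j)\rho_j$. As $\omega$ is not Osgood,
\begin{equation}\label{eq:summable}
\sum_j\rho_j\le4\sum_j\frac{\rho_j-\rho_{j+1}}{\omega(\rho_j)}\le4\int_0^{\rho_1}\frac{\d r}{\omega(r)}<+\infty.
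\end{equation}
This bound tends to zero with $\rho_1$.

\emph{Step 2: concatenation.} Let $\Delta_j$ be the displacement of $x$ in the $j$-th cycle, so that $|\Delta_j|\le c\rho_j$. We start that cycle at $\bar x_j:=\sum_{i>j}\Delta_i$, call $z_j$ the corresponding centre, and set
\[
W:=\tfrac12|\cdot|^2+\sum_jw_{A_j,\rho_j}(\cdot-z_j).
\]
A translation of size at most $c\rho_j$ joins the end of cycle $j+1$ to the start of cycle $j$. At that moment both points are above the $(j+1)$-th slab and below the $j$-th one. The slabs are therefore pairwise disjoint. Since third coordinates never decrease, during the $j$-th cycle the points meet only the $j$-th slab. Hence every move is also a move for the energy $W$.

By \eqref{eq:summable} the paths of $x$, $y$ and $\ell$ have finite length. As $j\to+\infty$, the points, the forces and the load all tend to $0$.

\emph{Step 3: regularity of the energy.} The terms of the series have disjoint supports and their $C^2$ norms tend to zero. So $W\in C^2$, $DW(0)=0$ and
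\begin{equation}\label{eq:closeI}
|D^2W-I|\le c\beta_1.
\end{equation}
The Hessian of the $j$-th term changes between two points $v,v'$ by at most
\[
c\,\omega(\rho_j)\min\{1,|v-v'|/\rho_j\}\le c\,\omega(|v-v'|).
\]
At most two terms contribute for given $v,v'$, so $W\in\WW_\omega$. We note for later use that the slabs accumulate only at $\{v_3=0\}$, so that $W$ is smooth on $\{v_3>0\}$.

\emph{Step 4: regularity of the load.} The sizes $a_i$ of all the moves are summable. We can therefore choose durations $T_i>0$ with $\sum T_i=T$ and $a_i/T_i\to0$. We run each move in its time interval through an affine rescaling of one fixed smooth increasing function that is flat at both endpoints. The load is then smooth on $(0,T]$, with $\dot\ell(t)\to0$ as $t\to0$, so $\ell\in C^1([0,T];\R^3)$. The functions $x$ and $y$ are absolutely continuous solutions, with $x(0)=y(0)=0$ and $x(t)\ne y(t)$ for $t>0$.

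Finally, along each move of the $j$-th cycle, the $k$-th derivative of the load with respect to the parameter is bounded by $c_k\rho_j$. For a sliding move this follows from $\ell=\sigma_x+DW(x)$ and the bounds on \eqref{eq:bump}. For a turning move it follows by computing $\ell$ at the point which stays fixed. If $\omega(r)=1/\log(1/r)$, then $u_j:=\log(1/\rho_j)$ satisfies $u_{j+1}\ge u_j+1/(3u_j)$, whence $\rho_j\le e^{-c\sqrt j}$. Giving each move of the $j$-th cycle a duration proportional to $j^{-2}$, we find $|\ell^{(k)}|\le c_kj^{2k}e^{-c\sqrt j}$ during that cycle. Hence $\ell\in C^\infty([0,T];\R^3)$.
\end{proof}

\section{Two solutions in the plane}\label{sec:plane}

In the plane, the turn around the cone is replaced by a passage along consecutive sides of a polygon. We assume that, near the origin,
\[
\CC=\{\sigma\in\R^2\mid\sigma_2\le-f(\sigma_1)\},
\]
with $f$ convex and $|f'|\le\frac1{10}$. We use the functions \eqref{eq:bump} with $\hat x=x$ and any symmetric $A$. The second coordinate now plays the role that the third one had in Section~\ref{sec:cone}.

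\begin{lemma}\label{lem:polygon}
There are $\beta_0,c_0>0$ with the following property. Let $S_0,\dots,S_N$ be consecutive segments of $\partial\CC$, each of length at least $\lambda$, with total length at most $\rho$. Let $\nu_i$ be their outer unit normals and $\gamma_i$ their unit tangents with positive first component. Let $\chi_i$ be the angle between $\nu_{i-1}$ and $\nu_i$, and set $\Theta:=\sum_i\chi_i$.

Then for every $\beta\in(0,\beta_0]$ there are a symmetric matrix $A$ with $|A-I|\le c\beta$ and a number $\Gamma$ with
\[
\log\Gamma\ge\tfrac12\beta\Theta-8\sum_i\chi_i^2,
\]
such that for $0<r\le c_0\lambda$ there is a cycle from $p=r\gamma_0$ to $p=\Gamma r\gamma_0$. It starts and ends with $\sigma_x$ at the midpoint of $S_0$, and uses the energy $\frac12|\cdot|^2+w_{A,\rho}(\cdot-z)$, where $z=\bar x+3\rho\nu_0$. Its moves have total size at most $c\rho$, and the two points behave as in Lemma~\ref{lem:cycle}.
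\end{lemma}
\begin{proof}
We first describe how to pass from a segment to an adjacent one, say from $S_{i-1}$ to $S_i$, in a region where the Hessian is a constant matrix $A$ close to $I$. Let $p$ be a positive multiple of $\gamma_{i-1}$, with $|p|\le cc_0\lambda$.

If $\scal p{\nu_i}\le0$, translate so that $\sigma_x$ is the midpoint of $S_i$. Then move $x$ along $\nu_i$, keeping $y$ and $\sigma_x$ fixed, until $\scal p{\nu_i}=0$. For $c_0$ small, $\sigma_y$ remains on or vertically below $S_i$, hence in $\CC$. If $\scal p{\nu_i}>0$, do the same with $x$ and $y$ exchanged.

In both cases $p$ changes by a multiple of $A\nu_i$. It is therefore projected onto $\R\gamma_i$, orthogonally with respect to the scalar product $\scal{A^{-1}\cdot}{\cdot}$. For this scalar product the angle between $\gamma_{i-1}$ and $\gamma_i$ is at most $2\chi_i$. Thus $\scal{A^{-1}p}{p}^{1/2}$ is multiplied by a factor in $[e^{-4\chi_i^2},1]$, which does not depend on $|p|$. The moving point travels at most $c\chi_i|p|$.

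Now let $A^{-1}:=I\pm\beta(\gamma_0\otimes\nu_0+\nu_0\otimes\gamma_0)$, with the sign chosen so that
\[
\scal{A^{-1}\gamma_0}{\gamma_0}=1,\qquad\scal{A^{-1}\gamma_N}{\gamma_N}=1+\beta\sin2\Theta.
\]
The cycle has four stages, joined by translations:
\begin{enumerate}[label=\textup{(\roman*)}]
\item slide along $\nu_0$ until $x=z$, which leaves $p=r\gamma_0$;
\item pass from $S_0$ to $S_N$ as above, with Hessian $A$;
\item slide along $\nu_N$ by the length $3\rho$, out of the slab;
\item pass back from $S_N$ to $S_0$, with Hessian $I$.
\end{enumerate}
After (ii) we have $p=r'\gamma_N$, with $r'(1+\beta\sin2\Theta)^{1/2}=\kappa_1r$. By Lemma~\ref{lem:slide}, after (iii) we have $p=r'(1+\beta\sin2\Theta)\gamma_N$. So
\[
\Gamma=\kappa_1\kappa_2(1+\beta\sin2\Theta)^{1/2},
\]
where the factors $\kappa_1,\kappa_2$ of stages (ii) and (iv) are at least $\exp(-4\sum\chi_i^2)$. As $\Theta\le\frac15$, the bound on $\Gamma$ follows. The total size of the moves is at most $c(\rho+Nr)\le c\rho$.
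\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}\textup{(c)}]
Let $\chi:=\beta_0/32$. Near a vertex, the square $[-1,1]^2$ is an affine image of the set above with $f(\xi)=|\xi|\tan(\chi/2)$. Apply Lemma~\ref{lem:polygon} with $\beta=\beta_0$ to the two segments of length $\rho/2$ which meet at the vertex. We obtain a factor $\Gamma$, independent of $\rho$, with $\log\Gamma\ge8\chi^2>0$.

Take $\rho_j:=\Gamma^{1-j}\rho_1$ and $r_j:=c_0\rho_j/2$, and concatenate the cycles as in Steps~2 and~4 of the proof of Theorem~\ref{thm:main}(b). This is possible because $\sum\rho_j<+\infty$. The series defining $W$ converges in $C^1$, and the Hessians of its partial sums lie between $\frac12I$ and $2I$. Hence $W$ is uniformly convex with Lipschitz gradient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}\textup{(d)}]
Let $f=0$ on $(-\infty,0]$, and let $f$ have slope $1/\log i$ on $(\frac1{i+1},\frac1i)$ for all large $i$. Clearly there is a norm whose elastic domain coincides, near one of its boundary points, with a translate of $\{\sigma_2\le-f(\sigma_1)\}$.

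For $k\ge k_0$, with $k_0$ large, apply Lemma~\ref{lem:polygon} to the sides with indices $i=2^k,\dots,2^{k+1}$, in this order. We can take $\rho_k=2^{1-k}$ and $\lambda_k=4^{-k}/8$, and we have $\Theta\ge ck^{-2}$ and $\sum\chi_i^2\le c\rho_k$. With $\beta_k:=k^4\rho_k$ we get
\[
\log\Gamma_k\ge ck^2\rho_k.
\]
Let $N_k$ be the least integer with $\Gamma_k^{N_k}\ge8$, so that $N_k\rho_k\le ck^{-2}$.

The $k$-th block of the construction consists of a passage from the side $2^{k+1}$ to the side $2^k$ with Hessian $I$, followed by $N_k$ cycles. The passage multiplies $|p|$ by a factor in $[\frac12,1]$. So the block multiplies $|p|$ by a factor which is at least $4$ and does not depend on $|p|$. Prescribe $|p|=c_0\lambda_{k_0}$ at the end of block $k_0$, and determine the earlier amplitudes backwards. Then $|p|\le c_0\lambda_k$ at the start of the passage and of each cycle of block $k$, as required.

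Since $\sum N_k\rho_k<+\infty$, we can concatenate the blocks as before. For every $\alpha<1$ we have $\beta_k\le c_\alpha\rho_k^\alpha$. Step~3 of the proof of Theorem~\ref{thm:main}(b) then shows that $W\in C^{2,\alpha}$.
\end{proof}

\section{Quasistatic limit}\label{sec:limit}

This section contains the proof of Theorem~\ref{thm:inertia}. We keep the coordinates of Section~\ref{sec:cone}. The change of variables replaces $\M$ and $\V$ by matrices of the same type and turns \eqref{eq:dyn} into an equivalent problem, so Theorem~\ref{thm:GR} remains available. Let $W,\ell,x,y$ be those constructed there, and let $x_0=0$. By convexity $\CC\subseteq Q$. As before, all the forces we construct are close enough to the origin that they belong to $\CC$ as soon as they belong to $Q$.

We begin with three observations. First, $-v$ is interior to $Q$ for every $v\in K\setminus\{0\}$. By \eqref{eq:closeI}, if $\rho_1$ is small we therefore have
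\begin{equation}\label{eq:order}
v-v'\in K\quad\Longrightarrow\quad DW(v')-DW(v)\in Q.
\end{equation}

Second, let $\xi$ be any solution for an absolutely continuous load $\lambda$. For a.e.~$t$ the function $s\mapsto\scal{\dot\xi(t)}{\sigma_\xi(s)}$ is maximal at $s=t$. Hence $\scal{\dot\xi}{\dot\sigma_\xi}=0$, and so
\begin{equation}\label{eq:speed}
|\dot\xi|\le2|\dot\lambda|\qquad\text{a.e.}
\end{equation}

Third, a solution cannot branch while it stays in $\{v_3>0\}$. Indeed $W$ is smooth there, and the proof of Theorem~\ref{thm:main}(a) applies locally with $\omega(r)=r$.

Set $u_k:=x$ for even $k$ and $u_k:=y$ for odd $k$. We choose times $T=s_0>s_1>s_2>\dots\to0$ such that, at time $s_k$ with $k\ge1$, the two forces lie on the same generator of $Q$ and that of $u_k$ is nearer to the vertex. Both orders occur in every cycle, by the proof of Lemma~\ref{lem:turn}.

Let $\zeta_k:=u_k(s_k)$. This vector is the sum of an element of $K$ and of positive multiples of $\nu_+$ and $\nu_-$, so it is interior to $K$. We take $s_k$ decreasing so fast that $\sum_k(|\zeta_k|+|\ell(s_k)|)<+\infty$.

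\begin{proof}[Proof of Theorem~\ref{thm:inertia}\textup{(a)}]
The function $\xi_k(t):=u_k(\max\{t,s_k\})$ is a solution for the load $\ell$, starting from $\zeta_k$. Indeed, for $t\le s_k$ its force is
\[
\sigma_{u_k}(t)+DW(u_k(t))-DW(\zeta_k),
\]
which lies in $Q$ by \eqref{eq:order}. It is the only solution starting from $\zeta_k$, because it stays in $\{v_3>0\}$.

By Theorem~\ref{thm:GR}, we can choose a strictly decreasing sequence $\eps_k\to0$ such that the solution of \eqref{eq:dyn} with $\eps=\eps_k$ and initial position $\zeta_k$ is uniformly within $1/k$ of $\xi_k$. Set $x_0^{\eps_k}:=\zeta_k$, and $x_0^\eps:=0$ for the other values of $\eps$. Then $x^{\eps_{2k}}\to x$ and $x^{\eps_{2k+1}}\to y$ uniformly.
\end{proof}

For part (b) we need a load which brings the origin to one of the two solutions without disturbing either of them. Let $\Lambda_k$ be the path which follows $\theta\mapsto DW(\theta\zeta_k)$, $\theta\in[0,1]$, and then the segment from $DW(\zeta_k)$ to $\ell(s_k)$. It joins $0$ to $\ell(s_k)$, and its length is at most $c(|\zeta_k|+|\ell(s_k)|)$.

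\begin{lemma}\label{lem:ramp}
Consider a $C^1$ load which runs monotonically through $\Lambda_k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The constants $x(s_k)$ and $y(s_k)$ are solutions, in either direction of travel.
\item In the forward direction, the only solution starting from $0$ follows $\theta\zeta_k$ and then rests at $\zeta_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Under the load $DW(\theta\zeta_k)$, the force at $\zeta_k$ lies in $Q$ by \eqref{eq:order}. By the choice of $s_k$, the force at the other point differs from it by a vector of $Q$, so it lies in $Q$ too. On the final segment the claim follows by convexity.

(ii) The curve $\theta\zeta_k$ is a solution with zero force, since $\zeta_k\in K=\NN_Q(0)$. Let $\xi$ be another solution, and apply Lemma~\ref{lem:G} to the pair $(\theta\zeta_k,\xi)$. Here $p=\sigma_\xi\in Q$. As $\zeta_k$ is interior to $K$, there is $c_k>0$ such that $2\scal p{\zeta_k}\le-c_k|d|$. By \eqref{eq:speed} all velocities are bounded by $c\,\dot\theta$. Together with \eqref{eq:monotone}, this gives
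\[
\dot G\le\dot\theta\,|d|\,\big(-c_k+c\,\omega(|d|)\big).
\]
The right-hand side is nonpositive as long as $|d|$ is small, so $G$ remains zero. On the final segment the solution is constant by (i) and the third observation above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inertia}\textup{(b)}]
Let $\mathcal B_k$ be the path which follows $\Lambda_k$, then $\ell|_{[s_k,s_{k-1}]}$, and then, if $k\ge2$, the path $\Lambda_{k-1}$ backwards. It starts at $0$, and for $k\ge2$ it also ends at $0$.

We shall choose times $t_1=T/2$ and $t_{k+1}<t_k/2$. We parametrize $\mathcal B_k$ on $[t_k,2t_k]$ as a $C^1$ curve with zero derivative at the endpoints. For $k\in\{1,2,\dots,\infty\}$, let $\ell_k$ be the load equal to $\mathcal B_i$ on $[t_i,2t_i]$ for every finite $i\le k$, and to $0$ elsewhere. For finite $k$ this load is of class $C^1$ and depends only on $t_1,\dots,t_k$. The load $\ell_\infty$ is continuous, has finite variation and is $C^1$ on $(0,T]$, so it is absolutely continuous. Its maximum modulus $R$ does not depend on the times $t_i$.

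By Lemma~\ref{lem:ramp}(i), the load $\ell_\infty$ admits two distinct solutions $\bar x,\bar y$ starting from $0$. They follow $x$ and $y$ along the pieces of $\ell$, and rest at all other times.

For finite $k$, instead, the load $\ell_k$ admits exactly one solution $\xi_k$ starting from $0$. It rests until time $t_k$ by \eqref{eq:speed}, and it reaches $\zeta_k$ by Lemma~\ref{lem:ramp}(ii). Afterwards it stays in $\{v_3>0\}$ and coincides with $\bar x$ for even $k$ and with $\bar y$ for odd $k$. Consequently $\xi_{2k}\to\bar x$ and $\xi_{2k+1}\to\bar y$ uniformly.

Denote by $x^\eps[\lambda]$ the solution of \eqref{eq:dyn} with load $\lambda$ and initial position $0$. Subtract the inclusions for two loads, and test with the difference of the velocities. The monotonicity of $\partial\RR$, the Lipschitz continuity of $DW$ and Gr\"onwall's lemma give
\begin{equation}\label{eq:dynstab}
\max_{[0,T]}\big|x^\eps[\lambda]-x^\eps[\lambda']\big|\le c_\eps\|\lambda-\lambda'\|_{L^1(0,T)},
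\end{equation}
with $c_\eps$ independent of the loads.

We now choose $\eps_k$ and $t_{k+1}$ alternately. Once $t_1,\dots,t_k$ are fixed, Theorem~\ref{thm:GR} provides $\eps_k\le1/k$ such that $|x^{\eps_k}[\ell_k]-\xi_k|\le1/k$ on $[0,T]$. We then take $t_{k+1}<t_k/2$ so small that $2Rc_{\eps_k}t_{k+1}\le1/k$. The loads $\ell_\infty$ and $\ell_k$ differ only on $[0,2t_{k+1}]$. By \eqref{eq:dynstab},
\[
\max_{[0,T]}\big|x^{\eps_k}[\ell_\infty]-\xi_k\big|\le2/k.
\]
Hence the load $\ell_\infty$ has the required property.
\end{proof}

\section{Applications and examples}\label{sec:models}

\subsection{Soft crawlers}
In the model of \cite[Section~7.2]{GR}, $N$ blocks slide on a line. The energy depends only on the shape $z=\pi x:=(x_2-x_1,\dots,x_N-x_{N-1})$, through
\[
\EE(t,x)=\sum_{i=1}^{N-1}V_i(z_i-\ell_i(t)).
\]
The elastic domain is $\CC(t)=\prod_i[-\mu_i^-(t),\mu_i^+(t)]$, where an infinite endpoint represents a constraint on the velocity.

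The force has the form $\pi^T\zeta$, where $-\zeta$ is the gradient of the energy with respect to $z$. The pair $(z,\zeta)$ satisfies \eqref{eq:quas} for the domain $\{\zeta\mid\pi^T\zeta\in\CC(t)\}$, which is of the type \ref{R2}. By Theorem~\ref{thm:geometry}(b), the evolution of the shape is unique whenever $V_i\in C^2$ and $V_i''\ge\mu>0$, whatever the time dependence of the friction coefficients.

Since $\pi^T\zeta$ annihilates $\ker\pi$, the velocity $\dot x$ minimizes $\RR(t,\cdot)$ on $\{v\mid\pi v=\dot z\}$. If for a.e.~$t$ such minimizers are unique, which is condition $(*)$ of \cite[Lemma~5.9]{GR}, then the position is unique as well. The convergence in \cite[Theorem~2.11]{GR} then holds for the whole family. This covers nonlinear links combined with time-dependent friction, a case not included in that lemma.

On the other hand, Theorem~\ref{thm:geometry}(c) concerns two blocks with equal and constant friction coefficients. Its energy, up to an additive constant, satisfies all the assumptions (E1)--(E7) of \cite{GR}, so these do not imply uniqueness.

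\subsection{Plasticity at a material point}
With the energy \eqref{eq:classical}, problem \eqref{eq:quas} is the flow rule of plasticity with kinematic hardening: $\ell$ is the applied stress, $x$ the plastic strain and $DW(x)$ the back stress. Consider plane stress, so that the state space consists of the symmetric $2\times2$ matrices.

The von Mises domain is an ellipsoid. By Theorem~\ref{thm:geometry}(a), the stress history determines the plastic strain for every uniformly convex $W$ with Lipschitz gradient.

The Tresca domain is defined by $|\sigma_{\mathrm I}|,|\sigma_{\mathrm{II}}|,|\sigma_{\mathrm I}-\sigma_{\mathrm{II}}|\le k$, where $\sigma_{\mathrm I},\sigma_{\mathrm{II}}$ are the principal stresses. Near $kI$ it coincides with $\{\sigma\le kI\}$, which is a circular cone. By Theorem~\ref{thm:main}, the stress history determines the plastic strain for all $W\in\WW_\omega$ if and only if $\omega$ is Osgood. The same is true for the Drucker--Prager cone in the space of principal stresses.

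\begin{rmk}
Two finer questions are not addressed here. In dimension two, Theorem~\ref{thm:geometry}(d) is sharp on the H\"older scale, but we have not shown that every non-Osgood modulus admits a counterexample. Moreover, we obtain $C^\infty$ loads for a logarithmic modulus, and we do not know whether they can produce two solutions when the Hessian is H\"older continuous.
\end{rmk}

\end{document}
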